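\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Binom}{\mathrm{Binom}}
\newcommand{\eqdef}{\triangleq}
\DeclareMathOperator*{\argmin}{argmin}

\title{A short proof of the optimal rate for extrapolating\\ the profile of a finite population}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An urn holds at most $k$ colored balls, each of which is observed independently with probability $p$. Jana, Polyanskiy and Wu proved that the profile of the urn can be estimated in total variation at rate $1/(p\log k)$, and that this rate is optimal for constant $p$. Their lower bound uses Plancherel--Rotach asymptotics of Laguerre polynomials and a general minimax lower bound for linear functionals. We give a short, self-contained proof of their theorem in which the first tool is replaced by the pigeonhole principle and the second by a coupling. The same proof gives a sharper statement: the minimax risk is of order $\min\{1,\frac{1-p}{p\log k}\}$ whenever $(1-p)\log k\ge 5$. This closes the gaps between the original bounds as $p\to0$ and as $p\to1$.
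\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that an urn contains $\theta_j$ balls of color $j$ for $j=1,\dots,k$, where $\theta_j\in\mathbb{Z}_+$ and $\sum_j\theta_j\le k$. Each ball enters the sample independently with a known probability $p\in(0,1)$, so the data are independent counts $X_j\sim\Binom(\theta_j,p)$. We wish to estimate the \emph{profile}
\[
\pi=\frac1k\sum_{j=1}^k\delta_{\theta_j},
\]
whose $m$th entry is the fraction of colors that have exactly $m$ balls. With $\|\hat\pi-\pi\|_{\TV}=\frac12\sum_m|\hat\pi_m-\pi_m|$, the minimax risk is
\[
R(k)=\inf_{\hat\pi}\sup_{\theta}\EE\|\hat\pi(X)-\pi\|_{\TV}.
\]
Throughout, $k\ge2$, $\bar p=1-p$, and logarithms are natural.

The main theorem of Jana, Polyanskiy and Wu \cite[Theorem 1]{JPW20} states that, for some absolute constants $c,C,d_0>0$,
\begin{equation}\label{eq:jpw}
\min\Big\{\frac{\bar p}{p},\sqrt{\log k}\Big\}\frac{c}{\log k}\le R(k)\le\min\Big\{\frac{C}{p\log k},1\Big\}.
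\end{equation}
The lower bound assumes $\log k\ge d_0/\bar p$. The upper bound holds for every $p$, and a polynomial-time minimum distance estimator attains it. Our purpose is to give a simpler proof of this theorem. The argument yields the following stronger form.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $k\ge2$ and $p\in(0,1)$,
\begin{equation}\label{eq:allp}
R(k)\le\min\Big\{\frac{C}{p\log k},1\Big\}.
\end{equation}
If moreover $\log k\ge5/\bar p$, then
\begin{equation}\label{eq:sharp}
\frac1{448}\min\Big\{\frac{\bar p}{p\log k},1\Big\}\le R(k)\le\min\Big\{\frac{C\bar p}{p\log k},1\Big\}.
\end{equation}
The polynomial-time minimum distance estimator \eqref{eq:pihat} attains both upper bounds.
\end{theorem}

The left side of \eqref{eq:jpw} equals $c\min\{\frac{\bar p}{p\log k},\frac1{\sqrt{\log k}}\}$, so Theorem~\ref{thm:main} contains \eqref{eq:jpw} with $c=1/448$ and $d_0=5$. The two sides of \eqref{eq:jpw} have the same order only when $p\gtrsim1/\sqrt{\log k}$ and $p$ is bounded away from one. Those of \eqref{eq:sharp} have the same order throughout its range, which includes the whole sublinear regime $p\to0$.

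\subsection{Related work}

The problem is an instance of the compound estimation problems of Robbins \cite{Robbins51}, and the estimator follows the minimum distance method of Wolfowitz \cite{W57}. Estimating the single entry $\pi_0$ is the distinct elements problem. Lower bounds for that problem already exclude consistent estimation of $\pi$ when $p=O(1/\log k)$ \cite{Valiant12,WY19}.

Complex analysis was applied to the binomial kernel by Moitra and Saks \cite{MS13}, in work on lossy population recovery. Their bounds were sharpened by Polyanskiy, Suresh and Wu \cite{PSW17} and by De, O'Donnell and Servedio \cite{DOS17}. Polyanskiy and Wu \cite{PW19} developed a general duality between such bounds and Le Cam's method.

The closest work is \cite{JPW20} itself, which contains the only earlier proof of \eqref{eq:jpw} that we know. We take from it the estimator, the formulation in terms of power series, and the function $h(z)=\exp(-\beta\frac{1+z}{1-z})$. The function $(1-z)^2h(z)$ also appears there, in a warm-up problem with different norms. Our upper bound is a shortened version of the argument in \cite{JPW20}, which builds on \cite{PSW17}. Forming two priors from the positive and negative parts of a sequence is also standard; see \cite{PSW17,JPW20}.

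The main simplification is in the lower bound, and it comes from two observations. First, one needs to control only the \emph{ratio} $\sum_m m|a_m|/\sum_m|a_m|$ for the Taylor coefficients $a_m$ of a test function. The functions $(1-z)^{2r}h(z)$ are linked by differentiation, and a pigeonhole argument finds an $r$ with a good ratio without computing any coefficient. Second, priors with disjoint supports produce profiles at a \emph{deterministic} distance from each other, so Le Cam's method needs no concentration argument.

\medskip
Section~\ref{sec:mind} defines the estimator and reduces Theorem~\ref{thm:main} to a lemma on power series, whose two parts are proved in Sections~\ref{sec:ub} and~\ref{sec:lb}. Appendix~\ref{app:discuss} compares the proof with the original one, and Appendix~\ref{app:stat} proves the statistical reduction. No result of the papers cited above is assumed.

\section{Minimum distance estimator and reduction to power series}\label{sec:mind}

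Let $P_{im}=\binom im p^m\bar p^{\,i-m}$ be the binomial kernel and let $\hat\nu=\frac1k\sum_j\delta_{X_j}$, so that $\EE\hat\nu=\pi P$. The profile belongs to the set $\Pi_k$ of distributions on $\{0,\dots,k\}$ with mean at most one. As in \cite{JPW20}, we take
\begin{equation}\label{eq:pihat}
\hat\pi\in\argmin_{\pi'\in\Pi_k}\|\pi'P-\hat\nu\|_{\TV}.
\end{equation}
With one slack variable for each absolute value, this is a linear program with $O(k)$ variables and constraints. It is therefore solvable in polynomial time.

For a function $f(z)=\sum_{m\ge0}a_mz^m$ holomorphic on the open unit disk $D$, put
\[
\|f\|_A\eqdef\sum_{m\ge0}|a_m|,\qquad (Pf)(z)\eqdef f(\bar p+pz).
\]
Then $\|fg\|_A\le\|f\|_A\|g\|_A$ and $\|f'\|_A=\sum_m m|a_m|$. Suppose that $\|f\|_A<\infty$. In that case $f$ extends continuously to $\overline D$, where $|f|\le\|f\|_A$, and by the binomial theorem the coefficient sequence of $Pf$ is $aP$.

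The next theorem is the probabilistic part of the argument.

\begin{theorem}\label{thm:stat}
\begin{enumerate}
\item[(1)] For every urn, the estimator \eqref{eq:pihat} satisfies $\EE\|\hat\pi P-\pi P\|_{\TV}\le2k^{-1/4}$.
\item[(2)] Let $f$ have real coefficients, with $0<\|f\|_A<\infty$ and $f(1)=0$. If $1\le M\le k/2$ and
\begin{equation}\label{eq:M}
2\|f'\|_A+k\|Pf\|_A\le M\|f\|_A,
\end{equation}
then $R(k)\ge\frac1{16M}$.
\end{enumerate}
\end{theorem}

Part (1) is a variance calculation. For part (2), we draw the sizes of about $k/(2M)$ colors from either the positive or the negative part of the coefficient sequence of $f$. The first term of \eqref{eq:M} controls the chance of using more than $k$ balls, and the second controls the chance of telling the two cases apart. Appendix~\ref{app:stat} has the full proof.

The analytic part is the following lemma.

\begin{lemma}\label{lmm:main}
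Let $p,t\in(0,1)$, and put $\beta=\frac p{\bar p}\log\frac1t$ and $B=\beta+3$.
\begin{enumerate}
\item[(1)] If a polynomial $f(z)=\sum_m a_mz^m$ satisfies $f(1)=0$, $\|f\|_A\le1$ and $\|Pf\|_A\le t$, then
\[
|a_m|\le(1+\bar p)^m\,t^{p/3}\qquad\text{for all }m\ge0.
\]
\item[(2)] There is a power series $f$ with real coefficients such that
\[
1\le\|f\|_A<\infty,\qquad f(1)=0,\qquad\|f'\|_A\le3B\|f\|_A,\qquad\|Pf\|_A\le Bt.
\]
\end{enumerate}
\end{lemma}

Part (1) also holds for $t=1$, trivially, and for $t=0$, by taking a limit.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Upper bounds.} Let $f$ have coefficients $(\hat\pi_m-\pi_m)/2$. Then $f(1)=0$, $\|f\|_A=\|\hat\pi-\pi\|_{\TV}\le1$ and $\|f'\|_A\le1$. Put $T=\|Pf\|_A=\|\hat\pi P-\pi P\|_{\TV}$. For any $J>0$, using Lemma~\ref{lmm:main}(1) for $m\le J$ and $\|f'\|_A\le1$ for $m>J$ gives
\[
\|\hat\pi-\pi\|_{\TV}\le(J+1)e^{\bar pJ}\,T^{p/3}+\frac1J.
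\]
Choose
\[
x=\frac{p\log k}{24},\qquad q=\max\Big\{\bar p,\frac1{\log k}\Big\},\qquad J=\frac xq.
\]
By Jensen's inequality and Theorem~\ref{thm:stat}(1), $\EE[T^{p/3}]\le2k^{-p/12}=2e^{-2x}$. Since $\bar pJ\le x$,
\[
\EE\|\hat\pi-\pi\|_{\TV}\le\frac{1+2J(J+1)e^{-x}}{J}.
\]
Now $1/q=\bar p/q+p/q\le1+24x$, so $J\le x(1+24x)$ and the numerator is bounded by an absolute constant. The risk is thus $O(\frac{q}{p\log k})$, and it is also at most one. We always have $q\le2$, and $q=\bar p$ when $\log k\ge5/\bar p$. Both upper bounds follow.

\emph{Lower bound.} Take $f$ from Lemma~\ref{lmm:main}(2) with $t=1/k$, so that $\beta=\frac p{\bar p}\log k$. It satisfies \eqref{eq:M} with $M=7B$. If $L=\log k\ge5/\bar p$, then $L\ge5$ and
\[
2M\le14(L^2/5+3)\le5L^2\le e^L=k.
\]
Hence Theorem~\ref{thm:stat}(2) gives $R(k)\ge\frac1{112(\beta+3)}\ge\frac1{448}\min\{\frac1\beta,1\}$.
\end{proof}

\section{Upper bound by the maximum principle}\label{sec:ub}

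Both parts of Lemma~\ref{lmm:main} use the function
\[
h(z)=e^{-\beta w(z)},\qquad w(z)=\frac{1+z}{1-z},\qquad z\ne1.
\]
Direct calculation gives
\[
\operatorname{Re}w(z)=\frac{1-|z|^2}{|1-z|^2},\qquad w(\bar p+pz)=\frac{\bar p}p+\frac{w(z)}p.
\]
The second identity and the choice of $\beta$ imply $|h(\bar p+pz)|=t|h(z)|^{1/p}$. Let $D_p=\bar p+pD$, a disk inside $D$ that touches $\partial D$ at $1$. For $z\ne1$ we obtain
\begin{equation}\label{eq:levels}
\begin{aligned}
&|h|<1\text{ in }D, &\quad&|h|=1\text{ on }\partial D,\\
&|h|<t\text{ in }D_p, &&|h|=t\text{ on }\partial D_p,\qquad |h|>t\text{ outside }\overline{D_p}.
\end{aligned}
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lmm:main}(1)]
The hypotheses give $|f|\le1$ on $\overline D$ and $|f|\le t$ on $\overline{D_p}$. Consider $f/h$ on the crescent $\Omega=D\setminus\overline{D_p}$. Since $|f/h|\le|f|/t$ there and $f(1)=0$, this function extends continuously to $\overline\Omega$, with value $0$ at $z=1$. By \eqref{eq:levels}, its modulus is at most one on $\partial\Omega$. The maximum principle gives $|f|\le|h|$ in $\Omega$, and hence
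\[
|f|\le\max\{|h|,t\}\quad\text{in }D.
\]
On the circle $|z|=1/(1+\bar p)$ we have
\[
\operatorname{Re}w(z)\ge\frac{1-|z|}{1+|z|}=\frac{\bar p}{2+\bar p}\ge\frac{\bar p}3.
\]
So $|h|\le e^{-\beta\bar p/3}=t^{p/3}$ on this circle, and therefore $|f|\le t^{p/3}$ on it. Cauchy's estimate finishes the proof.
\end{proof}

\section{Lower bound by the pigeonhole principle}\label{sec:lb}

Let $u(z)=(1-z)/2$. It satisfies
\[
\|u\|_A=1,\qquad Pu=pu.
\]
We first note that powers of $u$ already handle constant $p$. For $f=u^N$ we have $\|f\|_A=1$, $\|f'\|_A=N/2$ and $\|Pf\|_A=p^N$. Thus \eqref{eq:M} holds with $M=N+1$ for $N=\lceil\log k/\log(1/p)\rceil$, which gives $R(k)=\Omega(1/\log k)$. To get the right dependence on $p$, we multiply by $h$.

\begin{proof}[Proof of Lemma~\ref{lmm:main}(2)]
For integers $r\ge0$ let
\[
f_r=u^{2r}h.
\]
These functions are holomorphic in $D$ and have real coefficients. Since $h=e^{\beta-\beta/u}$ and $u'=-1/2$,
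\begin{equation}\label{eq:ode}
f_{r+1}'=-\Big((r+1)u+\frac\beta2\Big)f_r.
\end{equation}

\emph{Step 1: crude bounds on the norms.} Every $g(z)=\sum_m b_mz^m$ holomorphic in $D$ satisfies the classical inequality
\begin{equation}\label{eq:parseval}
\|g\|_A\le|b_0|+\Big(\sum_{m\ge1}\frac1{m^2}\Big)^{1/2}\Big(\sum_{m\ge1}m^2|b_m|^2\Big)^{1/2}\le|g(0)|+2\sup_D|g'|.
\end{equation}
The first step is Cauchy--Schwarz, and the second is Parseval's identity for $g'$ on circles of radius tending to one.

In $D$ we have $|f_1|\le|h|$ and, by \eqref{eq:ode}, $|f_1'|\le(1+\beta/2)|h|$. Apply \eqref{eq:parseval} to $f_1$, using $|h|\le1$ in $D$, and to $Pf_1$, using $|h|\le t$ in $D_p$. This gives $\|f_1\|_A\le B$ and $\|Pf_1\|_A\le Bt$. Neither norm increases with $r$, because $f_{r+1}=u^2f_r$ and $Pf_{r+1}=p^2u^2Pf_r$. Moreover, within $D$ we have $f_r(z)\to1$ as $z\to-1$ and, for $r\ge1$, $f_r(z)\to0$ as $z\to1$. Hence for all $r\ge1$,
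\begin{equation}\label{eq:crude}
1\le\|f_r\|_A\le B,\qquad f_r(1)=0,\qquad\|Pf_r\|_A\le Bt.
\end{equation}

\emph{Step 2: choosing $r$.} Some integer $r\in[1,B]$ satisfies $\|f_r\|_A\le2\|f_{r+1}\|_A$. Otherwise we would have
\[
\|f_1\|_A>2^{\lfloor B\rfloor}\|f_{\lfloor B\rfloor+1}\|_A\ge2^{\lfloor B\rfloor}>B,
\]
contrary to \eqref{eq:crude}. For this $r$, identity \eqref{eq:ode} gives
\[
\|f_{r+1}'\|_A\le\Big(r+1+\frac\beta2\Big)\|f_r\|_A\le(2B+2+\beta)\|f_{r+1}\|_A\le3B\|f_{r+1}\|_A.
\]
Together with \eqref{eq:crude}, this shows that $f=f_{r+1}$ has all the required properties.
\end{proof}

\appendix

\section{Discussions}\label{app:discuss}

\subsection{Comparison with the original proof}

The test function in \cite{JPW20} is $g(z)=h((1-1/\beta)z)$, for which that paper proves $\|g'\|_A\lesssim\beta^{3/2}$ and $\|g\|_A\gtrsim\beta^{1/2}$ separately. Since $|g|\le1$ in $D$, the second estimate cannot come from the value of $g$ at a point. It is obtained by writing the coefficients as Laguerre polynomials, applying Plancherel--Rotach asymptotics, and comparing the phases of consecutive terms. In Section~\ref{sec:lb}, the only lower bound on a norm is $\|f_r\|_A\ge|f_r(-1)|=1$. The slack of a factor $B$ in \eqref{eq:crude} affects only the range of $r$, and $r$ enters \eqref{eq:ode} additively with $\beta$. The dilation by $1-1/\beta$ is also the source of the term $\sqrt{\log k}$ in \eqref{eq:jpw}, which explains why that term disappears here.

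To pass from the test function to the risk, \cite{JPW20} compares two infinite-dimensional linear programs and invokes a lower bound for linear functionals from \cite{PW19}. The coupling in Appendix~\ref{app:stat} replaces both steps.

The changes to the upper bound are smaller. Jensen's inequality replaces McDiarmid's inequality, and a direct comparison with $h$ replaces the three-lines theorem. Applying Cauchy's estimate at radius $1/(1+\bar p)$ instead of $1/2$ gains the factor $\bar p$ in \eqref{eq:sharp}.

\subsection{Open problems}

We have not determined the rate for $\bar p=o(1/\log k)$, where the lower bound in \eqref{eq:jpw} does not apply either. In that range the proof above gives $R(k)=O(1/\log^2k)$, and its lower bound remains valid as long as $14(\frac p{\bar p}\log k+3)\le k$. The questions raised in \cite{JPW20} about the Wasserstein, $\ell_2$ and $\ell_\infty$ losses are not addressed here.

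\section{Proof of Theorem~\ref{thm:stat}}\label{app:stat}

\begin{proof}[Proof of part (1)]
Let $\nu=\pi P$. Since $\pi$ is feasible in \eqref{eq:pihat}, the triangle inequality gives
\[
\|\hat\pi P-\nu\|_{\TV}\le2\|\hat\nu-\nu\|_{\TV}=\sum_{m=0}^k|\hat\nu_m-\nu_m|.
\]
Each $\hat\nu_m$ is an average of $k$ independent indicators, with mean $\nu_m$ and variance at most $\nu_m/k$. Therefore, by Cauchy--Schwarz,
\[
\EE\|\hat\pi P-\nu\|_{\TV}\le\sum_{m=0}^k\sqrt{\frac{\nu_m}k}
\le\frac1{\sqrt k}\Big(\sum_{m=0}^k(m+1)\nu_m\Big)^{1/2}\Big(\sum_{m=0}^k\frac1{m+1}\Big)^{1/2}.
\]
The two sums on the right are at most $1+p\le2$ and $2+\log k\le2\sqrt k$, respectively. This gives the bound $2k^{-1/4}$.
\end{proof}

\begin{proof}[Proof of part (2)]
We use Le Cam's method with two priors. Write $f(z)=\sum_m a_mz^m$. Since $\sum_m a_m=0$, the sequences
\[
\mu_m=\frac{2\max\{a_m,0\}}{\|f\|_A},\qquad\mu'_m=\frac{2\max\{-a_m,0\}}{\|f\|_A}
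\]
are probability distributions on $\mathbb{Z}_+$ with disjoint supports. They satisfy
\begin{equation}\label{eq:priors}
\sum_m m(\mu_m+\mu'_m)=\frac{2\|f'\|_A}{\|f\|_A},\qquad\|\mu P-\mu'P\|_{\TV}=\frac{\|Pf\|_A}{\|f\|_A}.
\end{equation}

Let $n=\lfloor k/(2M)\rfloor$. Since $1\le M\le k/2$, we have $k/(4M)\le n\le k$. Draw $\theta_1,\dots,\theta_n$ independently from $\mu$, put $\theta_j=0$ for $n<j\le k$, and let $\pi$ and $X$ be the profile and the sample of $\theta$. Define $\theta',\pi',X'$ from $\mu'$ in the same way. Because the supports are disjoint, nothing cancels in $\pi-\pi'=\frac1k\sum_{j\le n}(\delta_{\theta_j}-\delta_{\theta'_j})$. So under any coupling, almost surely,
\begin{equation}\label{eq:sep}
\|\pi-\pi'\|_{\TV}=\frac nk.
\end{equation}

We couple the two experiments as follows. Independently for each $j\le n$, draw $(X_j,X'_j)$ from a maximal coupling of $\mu P$ and $\mu'P$. Then draw $\theta_j$ from its conditional law given $X_j$, and $\theta'_j$ from its conditional law given $X'_j$. Let $V=\{\sum_j\theta_j\le k\}$ and $V'=\{\sum_j\theta'_j\le k\}$ be the events that the urns are admissible, and let $E=V\cap V'\cap\{X=X'\}$. By Markov's inequality, the union bound, \eqref{eq:priors} and \eqref{eq:M},
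\[
\PP[E^c]\le\frac nk\cdot\frac{2\|f'\|_A}{\|f\|_A}+n\,\frac{\|Pf\|_A}{\|f\|_A}\le\frac{nM}k\le\frac12.
\]

For any estimator $\tilde\pi$, \eqref{eq:sep} and the triangle inequality give
\[
\frac nk\,\mathbf 1_E\le\|\tilde\pi(X)-\pi\|_{\TV}\,\mathbf 1_V+\|\tilde\pi(X')-\pi'\|_{\TV}\,\mathbf 1_{V'}.
\]
Conditioning on $\theta$ in the first term and on $\theta'$ in the second shows that each has expectation at most the worst-case risk of $\tilde\pi$. Hence $2R(k)\ge n/(2k)$, and so $R(k)\ge n/(4k)\ge1/(16M)$.
\end{proof}

\end{document}
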